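# A short construction of systems of amenable embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskew and Friedman realized the real line, various trees, and all countable pseudotrees as commuting systems of amenable elementary embeddings between countable transitive models of ZFC. We give a short proof of their theorem. One construction realizes the subsets of $\mathbb Q$ under end-extension, and also the reverse of this order. Each of their examples is a suborder of one of these two. The proof uses only the weakest of their large cardinal hypotheses.

## 1. Introduction

An elementary embedding $j:M\to N$ between transitive models of ZFC is *amenable* if $j[x]\in N$ for all $x\in M$. Let $\mathcal A_\delta$ be the category of transitive models of ZFC of height $\delta$ and amenable embeddings. A subcategory is *honest* if, whenever $\mathcal A_\delta$ has an arrow from one of its objects to another, so does the subcategory. A partial order is viewed as a category with arrows pointing upward. A *pseudotree* is a partial order that is linear below each element.

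The main theorem of [2] (Theorem 3 there) is the following.

**Theorem 1 (Eskew–Friedman).** *If there is a transitive model of ZFC with sufficiently many large cardinals, then for some countable $\delta$ the category $\mathcal A_\delta$ has honest subcategories isomorphic to:*

1. *the real line;*
2. *the complete binary tree of any countable height;*
3. *the reverse-ordered complete binary tree of height $\omega$;*
4. *an Aronszajn tree;*
5. *every countable pseudotree.*

To state the hypotheses, recall that $a\subseteq\mathcal P(X)$ is *stationary* if for every $f:X^{<\omega}\to X$ some member of $a$ is closed under $f$. Equivalently, one may require closure under countably many partial finitary functions, constants included. An inaccessible $\kappa$ is *completely Jónsson* [6] if for every $X\in V_\kappa$ and every stationary $a\subseteq\mathcal P(X)$, the set
$$\{x\subseteq V_\kappa : x\cap X\in a,\ |x\cap\kappa|=\kappa\}$$
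is stationary in $\mathcal P(V_\kappa)$. Let J be the statement that there is a proper class of completely Jónsson cardinals. If $\kappa$ is measurable, then $V_\kappa\models\mathrm J$ (see Section 6).

In [2], item (1) is obtained from a countable transitive $M\models\mathrm{ZFC+J}$ of height $\delta$. For (2), (4) and (5) it is also assumed that $V_\kappa^M\prec M$ for cofinally many completely Jónsson $\kappa$. Item (3) uses $\omega+1$ measurable cardinals.

That proof, the only one I know of, treats the items in turn. It uses Woodin's theorem on class stationary tower forcing, transfinite iterations of that forcing, models with ill-founded $\omega_1$, a Dedekind completion of a system of embeddings, and the model theory of pseudotrees. Item (3) needs a separate induction on well-founded trees, together with iterated ultrapowers.

### What is new

For subsets of a linear order, write $S\sqsubseteq T$ if $S$ is an initial segment of $T$, possibly empty or equal to $T$. Put $\mathbb U=(\mathcal P(\mathbb Q),\sqsubseteq)$.

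**Theorem 2.** *Let $M$ be a countable transitive model of $\mathrm{ZFC+J}$ of height $\delta$.*

*(i) $\mathcal A_\delta$ has an honest subcategory isomorphic to $\mathbb U$.*

*(ii) If the ordinals definable in $M$ without parameters are cofinal in $\delta$, then $\mathcal A_\delta$ also has an honest subcategory isomorphic to the reverse of $\mathbb U$.*

This gives all of Theorem 1, with a single $\delta$, from any transitive set model of $\mathrm{ZFC+J}$. In particular, item (3) needs no measurable cardinal. Items (1), (2), (4) and (5) hold for every $\delta$ for which they were proved in [2].

The proof is one recursion of length $\omega$, based on the pressing-down lemma and followed by an ultrapower construction. It uses none of the tools listed above.

The idea is to index the steps of an iterated ultrapower by integers, and to perform them in an arbitrary linear order $\lhd$. Step $m$ has a critical point that grows with the integer $m$. Only finitely many steps then act below any given rank, so $\lhd$ need not be well-founded.

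Several ingredients are borrowed. With one step, the construction is essentially Woodin's stationary tower ultrapower, including his use of completely Jónsson cardinals as fixed points [6]. Finite supports are used as in the iterated ultrapowers of Gaifman and Kunen. From [2] come the ideas of sending critical points to $\delta$, and of excluding arrows by collapsing cardinals or by comparing definable cardinals.

## 2. Theorem 2 implies Theorem 1

Suppose $\mathrm{ZFC+J}$ has a transitive set model. Then it has a countable one, $M$. Let $\gamma$ be the supremum of the ordinals definable in $M$. Given a formula and a definable $\alpha$, the least bound on the ranks needed for existential witnesses with parameters in $V^M_\alpha$ is also definable. So $V_\gamma^M\prec M$ by the Tarski–Vaught test, and both parts of Theorem 2 apply to $V_\gamma^M$.

Honesty passes to induced suborders. Every countable linear order $L$ embeds in $\mathbb Q$, so $(\mathcal P(L),\sqsubseteq)$ embeds in $\mathbb U$. It therefore suffices to represent each example by sets under $\sqsubseteq$.

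* **The real line.** Send $r$ to $\{q\in\mathbb Q:q<r\}$.
* **Binary trees.** For countable $\alpha$, send each binary sequence of length at most $\alpha$ to its graph in the lexicographic order $\alpha\times2$. This gives (2), and reversing it gives (3).
* **An Aronszajn tree.** The classical Aronszajn tree consists of strictly increasing sequences of rationals, ordered by extension [4, Theorem 9.16]. Send each sequence to its range.
* **Countable pseudotrees.** Extend the order $\le$ to a linear order $L$, and send $p$ to $\{x:x\le p\}$. The two orders agree on each such set, so $p\le q$ if and only if $\{x:x\le p\}\sqsubseteq\{x:x\le q\}$.

It remains to prove Theorem 2.

## 3. Stationary trees

Fix $M$ and $\delta$ as in Theorem 2. Fix completely Jónsson cardinals $\kappa_0<\kappa_1<\cdots$ of $M$, cofinal in $\delta$, and put $W_n=V^M_{\kappa_n}$. Stationarity and cardinality are computed in $M$ unless another model is named.

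Let $I$ be the set of odd positive integers, and let $\lhd$ be any linear order on $I$. For subsets of $I$, initial and final segments refer to $\lhd$. The symbols $<$ and $\le$ keep their numerical meaning. For $A\subseteq I$ put $A_n=\{m\in A:m\le n\}$. Only finite parts of $\lhd$ and of $(\kappa_n)$ will be used inside $M$.

An *$n$-node* is a family $z=(z_m)_{m\in s}\in M$ with $s\subseteq I_n$ and each $z_m\subseteq W_n$. For $l\le n$, its projection is the $l$-node
$$z{\downarrow}l=(z_m\cap W_l)_{m\in s_l}.$$
An *$n$-tree* is a set $p\in M$ of $n$-nodes such that:

* $\emptyset\in p$, and $z{\restriction}t\in p$ whenever $z\in p$ and $t\sqsubseteq\operatorname{dom}z$;
* if $z\in p$ and $m\in I_n$ is $\lhd$-above every element of $\operatorname{dom}z$, then the *successor set* $\{x:z\cup\{(m,x)\}\in p\}$ is stationary in $\mathcal P(W_n)$.

For $s\subseteq I_n$, let $p[s]$ be the set of nodes of $p$ with domain $s$. We can build a node of $p[s]$ by choosing its coordinates in $\lhd$-increasing order. By stationarity, each coordinate can be chosen to contain a prescribed element of $W_n$, or to be closed under a prescribed partial function on $W_n$ that lies in $M$. The prescription may depend on the earlier coordinates.

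**Lemma 3 (lifting).** *Let $p$ be an $(n-1)$-tree. Let $p^+$ consist of the $n$-nodes $z$ such that $z{\downarrow}(n-1)\in p$ and, for each $m\in\operatorname{dom}z$:*

* *if $m<n$, then $|z_m\cap\kappa_n|=\kappa_n$;*
* *if $m=n$, then $W_{n-1}\subseteq z_m$ and $|z_m|=\kappa_{n-1}$.*

*Then $p^+$ is an $n$-tree.*

*Proof.* The first tree condition is inherited from $p$. Successor sets at $m<n$ are stationary because $\kappa_n$ is completely Jónsson. Those at $m=n$ are stationary because the closure of $W_{n-1}$ under any $f:W_n^{<\omega}\to W_n$ has size $\kappa_{n-1}$. ∎

Recall the pressing-down lemma: if $a$ is stationary and $F(x)\in x$ for all $x\in a$, then $F$ is constant on a stationary set. Otherwise, choose for each $v$ a function $f_v$ witnessing that $F^{-1}\{v\}$ is nonstationary. Some $x\in a$ is closed under $(v,\bar u)\mapsto f_v(\bar u)$, and hence under $f_{F(x)}$, a contradiction.

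**Lemma 4 (thinning).** *Let $p$ be an $n$-tree and $t\sqsubseteq s\subseteq I_n$. Let $F\in M$ be a function on $p[s]$ with $F(z)\in z_m$ for all $z\in p[s]$ and $m\in s\setminus t$. Then there is an $n$-tree $q\subseteq p$ such that, on $q[s]$, the value $F(z)$ depends only on $z{\restriction}t$.*

*Proof.* Work in $M$, by induction on $|s\setminus t|$. The case $s=t$ is trivial. Otherwise let $m$ be the $\lhd$-last element of $s$, and put $u=s\setminus\{m\}$.

For each $y\in p[u]$, choose a stationary subset $S_y$ of its successor set at $m$ on which $F$ has a constant value $F'(y)$. Delete all $z\in p$ such that $s\sqsubseteq\operatorname{dom}z$ and $z_m\notin S_{z\restriction u}$. What remains is an $n$-tree, since no other successor set of a surviving node changes.

On its nodes with domain $s$ we have $F(z)=F'(z{\restriction}u)$. Also $F'(y)\in y_k$ for all $k\in u\setminus t$. Apply the induction hypothesis to $F'$. ∎

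A *term* of *rank* $l$ and *support* $s\subseteq I_l$ is a function $F\in M$ on the set of all $l$-nodes with domain $s$. We also evaluate it at any $n$-node $z$ with $n\ge l$ and $\operatorname{dom}z\supseteq s$, by putting
$$F(z)=F((z{\downarrow}l){\restriction}s).$$
Since $M$ is countable, we can list the terms as $F_1,F_2,\dots$, each occurring infinitely often.

**The recursion.** Put $p_0=\{\emptyset\}$. For $n\geq1$, choose an $n$-tree $p_n\subseteq p_{n-1}^+$ with the following property for all $t\sqsubseteq s\subseteq I_n$.

> $(*)$ If $F_n$ is defined on $p_n[s]$, and $F_n(z)\in z_m$ for all $z\in p_n[s]$ and $m\in s\setminus t$, then on $p_n[s]$ the value $F_n(z)$ depends only on $z{\restriction}t$.

To find $p_n$, start with $p_{n-1}^+$ and apply Lemma 4 as long as some pair $(t,s)$ violates $(*)$. The conclusion of $(*)$ survives further thinning, so each of the finitely many pairs is treated at most once.

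By construction, every $z\in p_n$ satisfies $z{\downarrow}l\in p_l$ for $l\le n$. Hence, for $m\in\operatorname{dom}z$,
$$W_{m-1}\subseteq z_m,\qquad |z_m\cap W_m|=\kappa_{m-1},\qquad |z_m\cap\kappa_l|=\kappa_l\quad(m<l\le n).\tag{1}$$

## 4. The models

Let $A\subseteq I$. An *$A$-term* is a term whose support is contained in $A$. Consider statements
$$M\models\varphi(G_1(z),\dots,G_r(z)),$$
where the $G_i$ are $A$-terms. Such a statement holds *$A$-almost everywhere* if, for all large $n$, it holds for every $z\in p_n[A_n]$. Since the trees project into one another, it is enough that this happen for one $n$ at least as large as the ranks of the $G_i$.

**Lemma 5.** *Exactly one of a statement and its negation holds $A$-almost everywhere.*

*Proof.* They cannot both hold, since $p_n[A_n]\ne\emptyset$. The characteristic function of the statement is an $A$-term $F$. By (1), its values $0$ and $1$ belong to every coordinate of every node of $p_n$. Take a large $n$ with $F_n=F$. Then $(*)$, with $t=\emptyset$ and $s=A_n$, says that $F$ is constant on $p_n[A_n]$. ∎

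Consequently, **a statement holds $A$-almost everywhere as soon as, for each large $n$, some node of $p_n[A_n]$ satisfies it.**

Let $M_A$ consist of the classes $[F]$ of $A$-terms, with equality and membership interpreted $A$-almost everywhere. Łoś's theorem holds by the usual induction: Lemma 5 handles negation, and Collection and Choice in $M$ supply terms for existential witnesses. We write $[x]$ for the class of the constant term with value $x$. Thus $M_\emptyset\cong M$.

If $A\sqsubseteq B$, then restriction maps $p_n[B_n]$ into $p_n[A_n]$. Hence
$$j_{AB}:M_A\to M_B,\qquad [F]\mapsto[F],$$
is a well-defined elementary embedding. These maps commute, and $j_{AA}$ is the identity.

Now fix $B\subseteq I$. Put $N=M_B$ and $\lambda_l=[\kappa_l]\in N$. For $C\subseteq B$ define
$$h^C_l=\Big[\,z\mapsto W_l\cap\bigcap_{m\in C_l}z_m\Big]\in N,\qquad H_C=\{x\in N: N\models x\in h^C_l\text{ for some }l\}.$$
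By (1), $z_m\supseteq W_l$ whenever $m>l$. So for $k\geq l$ we have $N\models h_l^C=h_k^C\cap V_{\lambda_l}$. In other words, $h_l^C$ is the part of $H_C$ of rank below $\lambda_l$. Note also that $H_C$ shrinks as $C$ grows.

**Lemma 6.**

*(a) If $A\sqsubseteq B$, then $\operatorname{ran}j_{AB}=H_{B\setminus A}$.*

*(b) In $N$, the set $h_l^C\cap\lambda_l$ has size $\lambda_l$ if $l\notin C$, and size at most $\lambda_{l-1}$ if $l\in C$.*

*(c) $H_C\prec N$.*

*Proof.* (a) Let $F$ be an $A$-term, with range contained in $W_l$. For large $n$, build $z\in p_n[B_n]$ as follows. The coordinates in $A_n$ come first, and they determine $F(z)$. Choose each remaining coordinate to contain $F(z)$. This shows that $N\models[F]\in h_l^{B\setminus A}$.

Conversely, let $F$ be a $B$-term with $[F]\in H_{B\setminus A}$, say $N\models[F]\in h_l^{B\setminus A}$. For large $n$ we have $F(z)\in z_m$ for all $z\in p_n[B_n]$ and $m\in B_n\setminus A_n$. For $m\le l$ this is the assumption, and for $m>l$ it follows from $W_l\subseteq z_m$. Take such an $n$ with $F_n=F$. By $(*)$, $F$ agrees on $p_n[B_n]$ with a term of rank $n$ and support $A_n$. Hence $[F]\in\operatorname{ran}j_{AB}$.

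(b) If $l\in C$, use $|z_l\cap W_l|=\kappa_{l-1}$. Suppose $l\notin C$ and $n\ge l$. We build $z\in p_n[B_n]$ while keeping the set
$$S=\kappa_l\cap\bigcap\{z_m:m\in C_l,\ z_m\text{ already chosen}\}$$
of size $\kappa_l$. Initially $S=\kappa_l$. At a coordinate $m\in C_l$, choose $z_m$ closed under a bijection $e:\kappa_l\to S$ in $M$. Then $S\cap z_m\supseteq e[z_m\cap\kappa_l]$. The latter set has size $\kappa_l$ by (1), because $m<l$. The resulting node satisfies the required statement.

(c) Suppose $N\models\exists v\,\varphi(v,\bar a)$, with $\bar a$ an $r$-tuple from $h^C_l$. In $M$, choose a Skolem function $f$ for $\varphi$ on $W_l^r$. Take $k\ge l$ with $\operatorname{ran}f\subseteq W_k$. For each $n\geq k$, some node of $p_n[B_n]$ has all its coordinates closed under $f$. So in $N$ the set $h_k^C$ is closed under $[f]$, and $[f](\bar a)$ is a witness in $H_C$. The Tarski–Vaught test applies. ∎

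**Lemma 7.** *$M_B$ is well-founded of height $\delta$. In its transitive collapse, $\kappa_l$ is a cardinal if and only if $l\notin B$.*

*Proof.* By Lemma 6(a) with $A=\emptyset$, the elements of $h_l^B\cap\lambda_l$ are exactly the $[\alpha]$ with $\alpha<\kappa_l$. Externally, therefore, this set has order type $\kappa_l$.

If $l\notin B$, then by Lemma 6(b), $N$ has an order isomorphism from this set onto $\lambda_l$. So $\lambda_l$ has external order type $\kappa_l$. This applies to every even $l$. The corresponding $\lambda_l$ are cofinal in the ordinals of $N$, since the range of each term is a set in $M$. Thus the ordinals of $N$ have order type $\delta$, and the rank function of $N$ shows that $N$ is well-founded.

Identify $N$ with its transitive collapse. If $l\notin B$, then $\kappa_l=\lambda_l$ is a cardinal of $N$. If $l\in B$, then $l-1$ is even. So in $N$ the set $h_l^B\cap\lambda_l$ has order type $\kappa_l$ and size at most $\lambda_{l-1}=\kappa_{l-1}$. ∎

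From now on, all the $M_B$ are transitive.

## 5. Proof of Theorem 2

We first code end-extension by inclusion. For $S\subseteq\mathbb Q$, let $\widehat S$ be its downward closure in $\mathbb Q$, and let $\chi_S$ be its characteristic function. Put
$$S^*=\{(q,\chi_S(q)):q\in\widehat S\}\subseteq\mathbb Q\times2,$$
and order $\mathbb Q\times2$ lexicographically. Since $S\sqsubseteq T$ means exactly that $T\cap\widehat S=S$, we have
$$S\sqsubseteq T\iff S^*\sqsubseteq T^*\iff S^*\subseteq T^*.\tag{2}$$

### Part (i)

*The maps $j_{AB}$ are amenable.* For $x\in M_A$ and large $l$, Lemma 6(a) gives
$$j_{AB}[x]=j_{AB}(x)\cap h_l^{B\setminus A}\in M_B.$$

*If there is any amenable $e:M_A\to M_B$, then $A\subseteq B$.* Let $l\in A$. By Lemma 7, $M_A$ contains a surjection $g:\mu\to\kappa_l$ with $\mu<\kappa_l$. Then $e[g]\in M_B$ is a surjection from a set of ordinals of type $\mu$ onto one of type $\kappa_l$. So $\kappa_l$ is not a cardinal of $M_B$, and $l\in B$. In particular, distinct sets $A$ give distinct models.

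Now choose $\lhd$ so that $(I,\lhd)$ is a copy of $\mathbb Q\times2$. By (2), the models $M_{S^*}$ and the maps $j_{S^*T^*}$, for $S\sqsubseteq T$, form an honest copy of $\mathbb U$. ∎

### Part (ii)

The least completely Jónsson cardinal above a definable ordinal is definable. So we may choose every $\kappa_l$ to be definable in $M$ without parameters.

Use the sets $H_C$ of the single model $N=M_I$. For $C\subseteq I$, let $\pi_C:H_C\to K_C$ be the transitive collapse. By Lemma 6,
$$\operatorname{ran}j_{\emptyset I}=H_I\subseteq H_C\prec N,$$
so $K_C$ is a model of ZFC of height $\delta$. For $C\subseteq D$, the inclusions $H_D\subseteq H_C$ induce commuting elementary embeddings
$$i_{DC}=\pi_C\circ\pi_D^{-1}:K_D\to K_C.$$

*If $C$ is a final segment of $D$, then $i_{DC}$ is amenable.* Let $x\in H_D$. Choose $l$ with $x\subseteq V^N_{\lambda_l}$, and put $h=h_l^{D\setminus C}$. Let
$$A=\{k\in I:k\lhd m\text{ for all }m\in C\}.$$
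Then $A\sqsubseteq I$ and $D\setminus C\subseteq A$, so $h$ is represented by an $A$-term. By Lemma 6(a), $h\in H_{I\setminus A}\subseteq H_C$. Hence $x\cap h\in H_C$. Since $h^D_l=h\cap h^C_l$, we obtain
$$i_{DC}[\pi_D(x)]=\pi_C[x\cap H_D]=\pi_C[x\cap h\cap H_C]=\pi_C(x\cap h)\in K_C.$$

*If there is any elementary $e:K_D\to K_C$, then $C\subseteq D$.* We have $\pi_C(\lambda_l)=\operatorname{ot}(h_l^C\cap\lambda_l)$. By Lemma 6(b), this equals $\lambda_l$ if $l\notin C$, and is smaller if $l\in C$. The formula defining $\kappa_l$ in $M$ defines $\pi_C(\lambda_l)$ in $K_C$ and $\pi_D(\lambda_l)$ in $K_D$. Therefore
$$\pi_D(\lambda_l)\le e(\pi_D(\lambda_l))=\pi_C(\lambda_l).$$
So $l\notin D$ implies $l\notin C$. In particular, distinct sets $C$ give distinct models.

Now choose $\lhd$ so that $(I,\lhd)$ is a copy of the reverse of $\mathbb Q\times2$. Then $S\sqsubseteq T$ makes $S^*$ a final segment of $T^*$. By (2), the models $K_{S^*}$ and the maps $i_{T^*S^*}$, for $S\sqsubseteq T$, form an honest copy of the reverse of $\mathbb U$. ∎

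## 6. Two remarks

### The hypothesis J

For completeness, we verify the known fact that $V_\kappa\models\mathrm J$ when $\kappa$ is measurable. We use two standard results [5]. A measurable cardinal is a limit of Ramsey cardinals. A Ramsey cardinal $\mu$ is inaccessible, and every structure on $V_\mu$ in a language of size less than $\mu$ has a set of order indiscernibles $E\subseteq\mu$ of size $\mu$.

It suffices to show that such a $\mu$ is completely Jónsson. Let $X\in V_\mu$, let $a\subseteq\mathcal P(X)$ be stationary, and let $f:V_\mu^{<\omega}\to V_\mu$. Take $E$ for the structure with the operations $f{\restriction}V_\mu^k$ and a constant for each element of $X$. Let $E_0$ be the first $\omega$ elements of $E$.

Compositions of these operations, with parameters from $E_0$, induce countably many partial functions on $X$. Choose $y\in a$ closed under them, and let $x$ be the closure of $y\cup E$ under $f$. By indiscernibility, any element of $X$ generated from $y\cup E$ is already generated from $y\cup E_0$. So $x\cap X=y$ and $|x\cap\mu|=\mu$, as required.

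### Non-special Aronszajn trees

Question 3 of [2] asks, in part, whether a non-special Aronszajn tree can be an honest subcategory of $\mathcal A_\delta$ for countable $\delta$. Theorem 2 shows that this is consistent.

Baumgartner proved that if $V=L$, there is a non-special Aronszajn tree $T$ with a strictly increasing map $f:T\to\mathbb R$ (see [1]). For each successor node $s$, with immediate predecessor $s^-$, choose a rational $q(s)\in(f(s^-),f(s))$. Put
$$S_t=\{q(s):s\le t\text{ is a successor node}\}.$$
The order type of $S_t$ is the height of $t$, and its initial segments are the sets $S_u$ for $u\le t$. Thus $\{S_t:t\in T\}\subseteq\mathbb U$ is a tree of height $\omega_1$ with countable levels. It has no uncountable branch, since $\mathbb Q$ is countable. It is not special, since antichains pull back to antichains under $t\mapsto S_t$.

Finally, if $\mathrm{ZFC+J}$ has a countable transitive model, then it has one in $L$ that is countable there, by Shoenfield absoluteness. So Theorem 2(i) applies in $L$.
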